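\documentclass[11pt,a4paper,twoside,leqno]{amsart}
\usepackage[centering,totalwidth=380pt,totalheight=600pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\X}{\cat{X}}
\newcommand{\C}{\cat{C}}
\newcommand{\Sb}{\cat{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
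\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\yon}{\mathbf{y}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Nat}{\cat{Nat}}
\newcommand{\Mod}{\cat{Mod}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Cts}{\mathsf{Cts}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Total}{\mathsf{Total}}

\begin{document}
\title{Relative cocompletion of restriction categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{restriction categories, cocompletion, sketches}

\begin{abstract}
Garner and Lin constructed the free cocompletion of a restriction category. We extend their theorem so that any class of weighted colimits may be adjoined while any class of cocones is forced to become colimits, with no hypothesis on either class. We determine when the universal functor is fully faithful, and when it is bijective on restriction idempotents. The cocompletion is locally small in the main cases of interest, but not for every locally small restriction category. The cocompletions of small data are exactly the cocomplete restriction categories whose total maps form a locally presentable category.
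\end{abstract}
\maketitle

\section{Introduction}
Partially defined maps occur throughout mathematics, from recursive functions to the charts of a manifold. Restriction categories, anticipated by Grandis \cite{Gr} and developed by Cockett and Lack \cite{CL1}, describe them by attaching to each map $f$ an idempotent $\bar f$ which records where $f$ is defined. Their theory of cocompletions has grown one case at a time. Cockett and Lack described the completion under finite coproducts \cite[Remark 2.6]{CL3}, and Cockett and Garner proposed that sheaves, schemes and manifolds should all arise from weighted colimits \cite{CG}. Garner and Lin then defined cocomplete restriction categories, and proved that the restriction presheaves on a small restriction category form its free cocompletion, with a variant in the locally small case \cite{GL}. Lin obtained a join-preserving version for small join restriction categories \cite{Lin1}, and introduced colimits weighted by restriction presheaves \cite{Lin2}. Recently, Arkor and McDermott have given a formal theory of free cocompletions, and list restriction categories among its expected applications \cite{AM}.

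A free cocompletion forgets the colimits that were already present. For ordinary categories the remedy is the theory of sketches, due to Ehresmann \cite{BE} and put in its general form by Kelly \cite[Chapter 6]{Ke}. In this paper we solve the corresponding problem for restriction categories. Given any restriction category $\X$, any class $\R$ of weighted cocones in $\X$ and any class $\Phi$ of weights, we construct the universal $\Phi$-cocomplete restriction category $\Phi_\R(\X)$ under $\X$ in which the cocones of $\R$ become restriction colimits. The theorem of Garner and Lin is the case where $\R$ is empty and $\Phi$ contains all weights, and Lin's theorem is the case where $\R$ consists of the covers in a join restriction category. Our universal property also accounts for all natural transformations, and not only the total ones. Kelly's construction alone does not give this result, because forcing a cocone to be a colimit can create new restriction idempotents on objects that do not occur in the cocone.

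We begin in section \ref{sec2} with background on restriction presheaves and restriction colimits. In section \ref{sec3}, we construct the cocompletion from $\R$-continuous restriction presheaves, under the assumption that the presheaf $\O$ of restriction idempotents is itself $\R$-continuous. In section \ref{sec4}, we remove this assumption and prove the main result, Theorem \ref{main}. We also show that $\X\to\Phi_\R(\X)$ is fully faithful exactly when $\R$ consists of restriction colimits, and bijective on restriction idempotents exactly when $\O$ is $\R$-continuous.

Finally, in section \ref{sec5}, we turn to questions of size. One would like $\Phi_\R(\X)$ to be locally small whenever $\X$ is, as happens when $\R$ is empty. This is false, and it can fail even when the ordinary cocompletion is locally small. We prove it under a condition which covers small $\X$ with arbitrary $\R$, locally small $\X$ with small $\R$, and locally small join restriction categories. We end by characterising the restriction categories which arise from small $\X$ and small $\R$.

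\section{Preliminaries on restriction categories}\label{sec2}
This section fixes notation and collects the facts about colimits that we need. We fix two Grothendieck universes $\mathcal U\in\mathcal U'$, with $\mathbb N\in\mathcal U$. A set is \emph{small}, or a \emph{class}, if it is in bijection with an element of $\mathcal U$, or of $\mathcal U'$, respectively. Presheaves take their values in classes. Apart from categories of presheaves, our categories have a class of maps up to equivalence; they need not be locally small.

\subsection{Restriction categories}
\begin{Defn}[\cite{CL1}]
A \emph{restriction category} is a category in which each $f\colon A\to B$ has an assigned map $\bar f\colon A\to A$ such that, whenever the composites make sense,
\[ f\bar f=f,\qquad \bar g\bar f=\bar f\bar g,\qquad \ov{g\bar f}=\bar g\bar f,\qquad \bar hf=f\,\ov{hf}. \]
A \emph{restriction functor} is a functor which preserves this operation.
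\end{Defn}

We use these axioms without comment, together with their consequences $\ov{\bar gf}=\ov{gf}$ and $\bar f\,\ov{gf}=\ov{gf}$. A map $f$ is a \emph{restriction idempotent} if $\bar f=f$, and is \emph{total} if $\bar f=1$. Monomorphisms are total, and the total maps of $\X$ form a subcategory $\Total(\X)$. We call $\X$ \emph{split} if each restriction idempotent $e$ can be written as $mr$ with $rm=1$; in this situation $\bar r=e$.

The restriction functors $\X\to\E$ and \emph{all} natural transformations between them form a restriction category, with restriction taken componentwise. Indeed, if $\alpha\colon F\Rightarrow G$ and $f\colon A\to B$, then
\[ \ov{\alpha_B}\,Ff=Ff\,\ov{Gf\,\alpha_A}=Ff\,\ov{G\bar f\,\alpha_A}=Ff\,\ov{\alpha_A\,F\bar f}=Ff\,\ov{\alpha_A}. \]
Its total maps are the restriction transformations of \cite{CL1,GL}. An \emph{equivalence of restriction categories} is a restriction functor which is an equivalence of categories; it restricts to an equivalence on total maps.

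\subsection{Restriction presheaves}
The restriction idempotents of $\X$ form a presheaf $\O$, with action $e\cdot f=\ov{ef}$; this is the fundamental functor of \cite[Section 4.1]{CL1}. The following is a rephrasing of the definition in \cite[Section 4]{GL}.

\begin{Defn}
A \emph{restriction presheaf} on $\X$ is a presheaf $P$ with a natural map $\rho_P\colon P\to\O$, written $x\mapsto\bar x$, such that $x\cdot\bar x=x$ for all $x$.
\end{Defn}

We recall from \cite[Section 4]{GL} that $\rho_P$ is unique if it exists, that restriction presheaves and all natural transformations form a restriction category with $\bar\alpha(x)=x\cdot\ov{\alpha(x)}$, and that the Yoneda embedding $\yon$ is a restriction functor into it. Nothing else from \cite{GL} is needed for the main theorem.

\begin{Lemma}\label{eps}
For any presheaf $P$ and natural $\rho\colon P\to\O$, put $\eps_\rho(x)=x\cdot\rho(x)$.
\begin{enumerate}[(1)]
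\item $\eps_\rho$ is a natural idempotent on $P$, with $\rho\eps_\rho=\rho$ and $\eps_\rho\alpha=\alpha\eps_{\rho\alpha}$ for all $\alpha\colon P'\to P$. It is the identity if and only if $\rho$ makes $P$ a restriction presheaf.
\item If $\alpha\colon P\to Q$ is a map of restriction presheaves, then $\bar\alpha=\eps_{\rho_Q\alpha}$ and $\rho_P\bar\alpha=\rho_Q\alpha$. In particular, $\alpha$ is total if and only if $\rho_Q\alpha=\rho_P$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $\eps_\rho(x\cdot f)=x\cdot\big(f\,\ov{\rho(x)f}\big)=x\cdot(\rho(x)f)=\eps_\rho(x)\cdot f$, and the rest of (1) is immediate. In (2), the first equation is the definition of $\bar\alpha$, and
\[ \rho_P\bar\alpha(x)=\bar x\,\ov{\alpha(x)}=\ov{\alpha(x)\cdot\bar x}=\ov{\alpha(x)}.\qedhere \]
\end{proof}

\subsection{Restriction colimits}
Colimits weighted by restriction presheaves, and the characterisation of cocompleteness in terms of them, are due to Lin \cite{Lin2}. We set them up in the form we need, with proofs.

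\begin{Defn}
A \emph{weight} is a small restriction category $\cat A$ with a small-valued restriction presheaf $W$ on it. If the smallness conditions are dropped, we speak of a \emph{large weight}. A \emph{cocone} in $\X$ with vertex $Z$ consists of a weight, a restriction functor $D\colon\cat A\to\X$, and \emph{legs} $p(w)\colon Da\to Z$, for $w\in Wa$, with $p(w\cdot f)=p(w)\,Df$. It is \emph{colimiting} if it exhibits $Z$ as the ordinary weighted colimit $W*D$; that is, if
\[ \X(Z,Y)\to\Nat\big(W,\X(D-,Y)\big) \]
is bijective for all $Y$. It is a \emph{restriction colimit} if moreover $\ov{p(w)}=D\bar w$ for all $w$.
\end{Defn}

Weights are taken to be elements of $\mathcal U$, so that the cocones in $\X$ form a class. For a class $\Phi$ of weights, a restriction category is \emph{$\Phi$-cocomplete} if it has all restriction colimits with weight in $\Phi$, and a restriction functor is \emph{$\Phi$-cocontinuous} if it preserves them. A restriction functor preserves a restriction colimit as soon as it keeps it colimiting, and a fully faithful one reflects restriction colimits. Since isomorphisms are total, if $W$ and $D$ have a restriction colimit, then every colimiting cocone for them is one.

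\begin{Lemma}\label{Ocont}
Let $p$ be a restriction colimit with vertex $Z$.
\begin{enumerate}[(1)]
\item If $g\colon Z\to Y$ satisfies $\ov{g\,p(w)}=D\bar w$ for all $w$, then $g$ is total.
\item The map $\O(Z)\to\Nat(W,\O D^\op)$ sending $e$ to $w\mapsto e\cdot p(w)$ is bijective.
\end{enumerate}
\end{Lemma}
\begin{proof}
The legs are jointly epimorphic, and $\bar g\,p(w)=p(w)\,\ov{g\,p(w)}$ for every $g$. This gives (1), and the injectivity in (2). Now let $\varphi\colon W\to\O D^\op$ be natural, and put $q(w)=p(w)\varphi(w)$. This is a cocone, since $\varphi(w)\,Df=Df\,\varphi(w\cdot f)$. Also $\varphi(w)=\varphi(w\cdot\bar w)=\varphi(w)\,D\bar w$, so that $\ov{q(w)}=\varphi(w)$. If $g\colon Z\to Z$ is induced by $q$, then $\bar g\cdot p(w)=\ov{q(w)}=\varphi(w)$.
\end{proof}

Garner and Lin call $\E$ \emph{cocomplete} if it is split, and $\Total(\E)$ has small colimits which are preserved by the inclusion into $\E$. They call a restriction functor \emph{cocontinuous} if it preserves small colimits of total maps.

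\begin{Prop}\label{compare}
A restriction category is cocomplete if and only if it has all restriction colimits. A restriction functor between cocomplete restriction categories is cocontinuous if and only if it preserves restriction colimits.
\end{Prop}
\begin{proof}
If $\cat A$ has only total maps and $W=1$, then by Lemma \ref{Ocont}(1), a restriction colimit in $\E$ is exactly a colimit in $\Total(\E)$ which is preserved by the inclusion. If $\cat A$ is the monoid $\{1,e\}$ with $\bar e=e$, and $W$ has a single element with restriction $e$, then a restriction colimit is a coequaliser of $1$ and $De$, and so a splitting of $De$. This gives both ``if'' statements.

Conversely, let $\E$ be cocomplete and take any $W$ and $D\colon\cat A\to\E$. Split each $D\bar w$ as $m_wr_w$ through an object $S_w$. If $v=w\cdot f$, put $S_f=r_w\,Df\,m_v$. Since $f\bar v=\bar wf$, we have $S_fr_v=r_w\,Df$, and so $S$ is a functor on the category of elements of $W$. Each $S_f$ is total, as $\ov{S_f}=\ov{D(\bar wf)\,m_v}=\ov{D\bar v\,m_v}=1$. The formulae $p(w)=t_wr_w$ and $t_w=p(w)m_w$ give a bijection, natural in the vertex, between ordinary cocones $t$ under $S$ and weighted cocones $p$. Under it, $t_w$ is total if and only if $\ov{p(w)}=D\bar w$. So the colimit of $S$ is a restriction colimit $W*D$, and cocontinuous restriction functors preserve this construction.
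\end{proof}

\section{Continuous restriction presheaves}\label{sec3}
In this section we state the universal property we are after, and establish it in the case where no new restriction idempotents are required.

\subsection{Restriction sketches}
\begin{Defn}
A \emph{restriction sketch} $(\X,\R)$ is a restriction category with a class of cocones. It is \emph{normal} if each cocone in $\R$ is a restriction colimit. A \emph{model} in $\E$ is a restriction functor $\X\to\E$ which sends each cocone in $\R$ to a restriction colimit. We write $\Mod(\X,\R;\E)$ for the restriction category of models and all natural transformations.
\end{Defn}

\begin{Defn}\label{univ}
Let $\Phi$ be a class of weights. A \emph{$\Phi$-cocompletion} of $(\X,\R)$ is a model $\eta\colon\X\to\C$, with $\C$ $\Phi$-cocomplete, such that for every $\Phi$-cocomplete $\E$,
\begin{equation}\label{up}
(-)\circ\eta\colon\Phi\text{-}\cat{Cocts}_\R(\C,\E)\to\Mod(\X,\R;\E)
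\end{equation}
is an equivalence of restriction categories. The domain here consists of the $\Phi$-cocontinuous restriction functors $G$ for which $G\eta$ is a model, and all natural transformations between them.
\end{Defn}

The condition on $G\eta$ is automatic when the weights occurring in $\R$ belong to $\Phi$. By the usual argument, a $\Phi$-cocompletion is unique up to equivalence under $\X$.

A presheaf $Q$ on $\X$ is \emph{$\R$-continuous} if, for each cocone in $\R$, the map $QZ\to\Nat(W,QD^\op)$ sending $x$ to $w\mapsto x\cdot p(w)$ is bijective. We write $\Cts(\X,\R)$ for the category of these, and $\Cts_r(\X,\R)$ for the restriction category of $\R$-continuous restriction presheaves, which is a full subcategory of it.

We recall the ordinary theory, applied in $\mathcal U'$. The category $\Cts(\X,\R)$ is reflective in the category of presheaves \cite[Theorem 1.39]{AR}, and so has all colimits indexed by classes. Let $L$ be the reflector and $\lambda$ its unit, and put $\xi_A=\lambda(1_A)\in(L\yon A)(A)$. For $\R$-continuous $Q$, each $x\in QA$ is the image of $\xi_A$ under a unique map $\wh x\colon L\yon A\to Q$. It follows that $L\yon$ sends $\R$ to colimiting cocones, and that the maps $\wh x$ exhibit $Q$ as $Q*L\yon$. Suppose $\mathcal K$ has colimits indexed by classes, and $F\colon\X\to\mathcal K$ sends $\R$ to colimiting cocones. Then
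\begin{equation}\label{nerve}
F_!=(-)*F\colon\Cts(\X,\R)\to\mathcal K
\end{equation}
is left adjoint to $Y\mapsto\mathcal K(F-,Y)$, and the legs $FA\to F_!L\yon A$ at the elements $\xi_A$ form a natural isomorphism.

\subsection{Colimits of continuous restriction presheaves}
The key observation is that a single presheaf controls whether restriction structure survives the reflection $L$. It extends the use of subobject classifiers in \cite{GL,Lin1}.

\begin{Prop}\label{key}
Suppose $\O$ is $\R$-continuous.
\begin{enumerate}[(1)]
\item $\Cts_r(\X,\R)$ has all restriction colimits, even for large weights, and they are computed as ordinary weighted colimits in $\Cts(\X,\R)$.
\item $L\yon$ is a model in $\Cts_r(\X,\R)$, and each $\O(A)\to\O(L\yon A)$ is bijective.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Given $W$ and $D\colon\cat A\to\Cts_r(\X,\R)$, let $p$ be a colimiting cocone in $\Cts(\X,\R)$, with vertex $Z$. For $w\in Wa$, put $q(w)=\rho_{Da}\,D\bar w\colon Da\to\O$. If $f\colon b\to a$, then by Lemma \ref{eps}(2),
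\[ q(w)\,Df=\rho_{Da}\,D(\bar wf)=\rho_{Db}\,\ov{D(\bar wf)}=\rho_{Db}\,D(\ov{w\cdot f})=q(w\cdot f). \]
As $\O$ is $\R$-continuous, there is a map $\rho\colon Z\to\O$ with $\rho\,p(w)=q(w)$. By Lemma \ref{eps}, $\eps_{\rho\,p(w)}=D\bar w$, and hence
\[ \eps_\rho\,p(w)=p(w)\,\eps_{\rho\,p(w)}=p(w)\,D\bar w=p(w). \]
So $\eps_\rho=1$ and $Z$ is a restriction presheaf. Moreover $\ov{p(w)}=\eps_{\rho\,p(w)}=D\bar w$.

(2) Extend $\rho_{\yon A}$ along $\lambda$ to $\rho\colon L\yon A\to\O$. Then $\eps_\rho\lambda=\lambda$, so $\eps_\rho=1$ and $L\yon A$ is a restriction presheaf. For $f\colon A\to B$ we have $\ov{L\yon f}(\xi_A)=\xi_A\cdot\bar f=(L\yon\bar f)(\xi_A)$, so $L\yon$ is a restriction functor. It sends $\R$ to colimiting cocones, which are restriction colimits by (1). Finally, a restriction idempotent $d$ on $L\yon A$ sends $\xi_A$ to $\xi_A\cdot e$, where $e=\ov{d(\xi_A)}$, and so $d=L\yon e$. This $e$ is unique because $\ov{\xi_A\cdot e}=e$.
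\end{proof}

\begin{Cor}\label{embed}
Let $\R_\E$ be the class of all restriction colimits in a restriction category $\E$. Then $\Cts_r(\E,\R_\E)$ has restriction colimits for all large weights, and $\yon\colon\E\to\Cts_r(\E,\R_\E)$ is a fully faithful restriction functor which preserves restriction colimits.
\end{Cor}
\begin{proof}
The representables are $\R_\E$-continuous by definition, so that $L\yon\cong\yon$, and $\O$ is $\R_\E$-continuous by Lemma \ref{Ocont}(2).
\end{proof}

We can now adapt Kelly's argument by Kan extensions \cite[Chapter 6]{Ke}. Corollary \ref{embed} is what allows the target to be neither split nor cocomplete.

\begin{Thm}[Cocompletion by continuous restriction presheaves]\label{cts}
Suppose $\O$ is $\R$-continuous. Let $\C$ be the smallest full replete subcategory of $\Cts_r(\X,\R)$ which contains each $L\yon A$ and is closed under restriction colimits with weight in $\Phi$. Then $L\yon\colon\X\to\C$ is a $\Phi$-cocompletion of $(\X,\R)$.
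\end{Thm}
\begin{proof}
By Proposition \ref{key}, $\C$ is $\Phi$-cocomplete and $L\yon$ is a model. Since weights are small and $\Phi$ is a class, $\C$ has only a class of isomorphism types. Let $\E$ be $\Phi$-cocomplete. By Corollary \ref{embed}, we may identify $\E$ with a full replete subcategory of $\Cts_r(\E,\R_\E)$ which is closed under $\Phi$-weighted restriction colimits.

Let $F\colon\X\to\E$ be a model. It is still a model in $\Cts_r(\E,\R_\E)$, so we may form $F_!$ as in \eqref{nerve}, with $\mathcal K=\Cts(\E,\R_\E)$. If $P\in\Cts_r(\X,\R)$, then $P$ is a large weight. By Proposition \ref{key}(1), $F_!P=P*F$ is therefore a restriction presheaf, and its legs $q_P(x)\colon FA\to F_!P$ satisfy $\ov{q_P(x)}=F\bar x$. For $\alpha\colon P\to Q$ we have $F_!\alpha\,q_P(x)=q_Q(\alpha x)$, and so
\[ \ov{F_!\alpha}\;q_P(x)=q_P(x)\,\ov{q_Q(\alpha x)}=q_P(x)\,F(\ov{\alpha x})=q_P(x\cdot\ov{\alpha x})=F_!\bar\alpha\;q_P(x). \]
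Thus $F_!$ restricts to a restriction functor $\Cts_r(\X,\R)\to\Cts_r(\E,\R_\E)$. It preserves restriction colimits, since these are ordinary colimits in the ambient categories and \eqref{nerve} is a left adjoint. As $F_!L\yon\cong F$, it maps $\C$ into $\E$. This shows that \eqref{up} is essentially surjective.

Now let $G\colon\C\to\E$ be $\Phi$-cocontinuous, with $F=GL\yon$ a model. For $P\in\C$, define $\theta_P\colon F_!P\to GP$ by $\theta_P\,q_P(x)=G\wh x$. This is natural in $P$. It is invertible when $P=L\yon A$, because $q_P(\xi_A)$ is invertible and $\wh{\xi_A}=1$. As both functors are $\Phi$-cocontinuous, it is invertible for all $P\in\C$. Hence the maps $G\wh x$ exhibit $GP$ as $P*F$. Given $H\colon\C\to\E$ and $\alpha\colon GL\yon\Rightarrow HL\yon$, there is therefore a unique $\beta_P\colon GP\to HP$ with
\[ \beta_P\,G\wh x=H\wh x\,\alpha_A\qquad(x\in PA). \]
The family $\beta$ is natural and extends $\alpha$, and any natural extension of $\alpha$ must satisfy these equations. So \eqref{up} is fully faithful. It preserves restrictions because they are taken componentwise.
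\end{proof}

\section{Cocompletion of arbitrary restriction sketches}\label{sec4}
In general $\O$ is not $\R$-continuous. For example, if $\R$ requires a total map $j\colon A\to Z$ to become invertible, then each restriction idempotent on $A$ must give one on $Z$, and so one on every object that maps to $Z$. These in turn give new cocones, whose induced maps have new restrictions. We deal with all of this at once, by reflecting the sketch into the normal sketches with the same objects. This is the restriction analogue of the prototype of a sketch \cite{BE}.

\subsection{Normalisation}
We use a standard counting principle.

\begin{Lemma}\label{count}
Let $\mu$ be an infinite cardinal, and let a set carry at most $2^\mu$ partial operations, each of arity at most $\mu$. Then the closure of a subset of size at most $2^\mu$ has size at most $2^\mu$.
\end{Lemma}
\begin{proof}
The closure is reached in $\mu^+$ steps, and $(2^\mu)^\mu=2^\mu\ge\mu^+$.
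\end{proof}

Let $F\colon\X\to\cat Y$ be a model which is the identity on objects. A class of maps of $\cat Y$ is \emph{closed under gluing} if it contains $g\colon Z\to B$ whenever it contains $g\,F\ell$ for all legs $\ell$ of some cocone in $\R$ with vertex $Z$. We call it \emph{closed} if it contains the image of $F$ and is closed under composition, restriction and gluing. A closed class is a restriction subcategory in which $F$ is still a model.

\begin{Prop}\label{normal}
For every restriction sketch $(\X,\R)$, there is a model $N\colon\X\to\X'$, which is the identity on objects, such that:
\begin{enumerate}[(1)]
\item the only closed class in $\X'$ is the class of all maps;
\item $\X'$ is small if $\X$ is small;
\item $(-)\circ N\colon\Mod(\X',N\R;\E)\to\Mod(\X,\R;\E)$ is an isomorphism for all $\E$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\mu$ be the number of maps of $\X$, or $\aleph_0$ if this is larger. In an identity-on-objects model $F$, the legs of each cocone in $\R$ become jointly epimorphic, so gluing is a partial operation $(g\,F\ell)_\ell\mapsto g$. It depends only on $Z$, $B$ and the \emph{set} of legs, which is a set of maps of $\X$. So however large $\R$ may be, there are at most $2^\mu$ such operations, each of arity at most $\mu$. By Lemma \ref{count}, the least closed class has at most $2^\mu$ maps.

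Let $F_i\colon\X\to\cat Y_i$ represent the isomorphism types of identity-on-objects models with at most $2^\mu$ maps. The hom-sets $\prod_i\cat Y_i(A,B)$ define a restriction category with the objects of $\X$, and $(F_i)_i$ is a model in it. Let $\X'$ be its least closed class, and $N$ the resulting model. Then (1) and (2) hold.

Let $F\colon\X\to\E$ be any model. It factors through the restriction category with the objects of $\X$ and hom-sets $\E(FA,FB)$, in which it is a model. The least closed class there is isomorphic under $\X$ to some $\cat Y_i$. Composing with the $i$th projection gives a restriction functor $G\colon\X'\to\E$ with $GN=F$, and $G$ is a model of $N\R$ because $F$ is a model of $\R$.

It remains to show that if $G,H\colon\X'\to\E$ are models, then any natural $\alpha\colon GN\Rightarrow HN$ is natural on $\X'$. Taking $\alpha=1$ will also give the uniqueness of $G$ above. Let $K$ be the class of maps $f$ such that $\alpha$ is natural both at $f$ and at $\bar f$. By (1), it is enough to show that $K$ is closed. It contains the image of $N$ and is closed under restriction.

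For composition, note that if $\alpha$ is natural at $h\colon A\to B$, then
\begin{equation}\label{natbar}
H\bar h\,\alpha_A=\alpha_A\,\ov{Hh\,\alpha_A}=\alpha_A\,\ov{\alpha_B\,Gh}.
\end{equation}
Let $f\colon A\to B$ and $g\colon B\to C$ be in $K$. Then $\alpha$ is natural at $gf$, and at $\bar gf=f\,\ov{gf}$. Applying \eqref{natbar} to $f\,\ov{gf}$ and then to $f$ gives
\[ H(\ov{gf})\,\alpha_A=\alpha_A\,\ov{\alpha_B\,Gf}\;G(\ov{gf})=H\bar f\,\alpha_A\,G(\ov{gf})=\alpha_A\,G\bar f\,G(\ov{gf})=\alpha_A\,G(\ov{gf}). \]
So $gf\in K$.

For gluing, suppose $g\ell\in K$ for all legs $\ell$ of a cocone in $N\R$. Since $\alpha$ is natural at each $\ell$ and each $g\ell$, and the maps $G\ell$ are jointly epimorphic, $\alpha$ is natural at $g$. The same argument applies to $\bar g$, because $\alpha$ is natural at $\bar g\ell=\ell\,\ov{g\ell}$. So $g\in K$.
\end{proof}

\subsection{The main theorem}
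\begin{Thm}[Relative cocompletion of restriction categories]\label{main}
Let $\X$ be any restriction category, $\R$ any class of cocones in $\X$, and $\Phi$ any class of weights. Then $(\X,\R)$ has a $\Phi$-cocompletion $\eta\colon\X\to\Phi_\R(\X)$, given by the closure of the representables in $\Cts_r(\X',N\R)$ under $\Phi$-weighted restriction colimits. Moreover:
\begin{enumerate}[(1)]
\item $\eta$ is fully faithful if and only if every cocone in $\R$ is a restriction colimit;
\item each $\O(A)\to\O(\eta A)$ is bijective if and only if $\O$ is $\R$-continuous.
\end{enumerate}
\end{Thm}
\begin{proof}
The sketch $(\X',N\R)$ is normal, so its representables are continuous, and so is its presheaf $\O$ by Lemma \ref{Ocont}(2). By Theorem \ref{cts}, the stated closure is a $\Phi$-cocompletion of $(\X',N\R)$. By Proposition \ref{normal}(3), $\eta=\yon N$ is a $\Phi$-cocompletion of $(\X,\R)$.

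If $\O$ is $\R$-continuous, then by uniqueness we may instead take $\eta=L\yon$ as in Theorem \ref{cts}. This is bijective on restriction idempotents by Proposition \ref{key}(2). If $(\X,\R)$ is normal, then $\O$ is $\R$-continuous and $L\yon\cong\yon$ is fully faithful.

Conversely, a fully faithful $\eta$ reflects restriction colimits, so $(\X,\R)$ is normal. If $\eta$ is bijective on restriction idempotents, then $\O\cong\O\eta^\op$, which is $\R$-continuous by Lemma \ref{Ocont}(2).
\end{proof}

Part (2) shows that the hypothesis of Theorem \ref{cts} is exactly the condition for no restriction idempotents to be created or identified on the objects of $\X$.

When $\Phi$ is the class of all weights, we write $\P_\R(\X)$ for $\Phi_\R(\X)$. By Proposition \ref{compare}, the theorem then takes the following form.

\begin{Cor}\label{all}
$\P_\R(\X)$ is cocomplete. For every cocomplete restriction category $\E$, composition with $\eta$ is an equivalence from cocontinuous restriction functors $\P_\R(\X)\to\E$ to models of $(\X,\R)$ in $\E$. This holds whether the morphisms are all natural transformations or only the total ones.
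\end{Cor}

\begin{Exs}
\begin{enumerate}[(1)]
\item Taking $\R=\emptyset$ gives the free cocompletion of \cite{GL}. Taking $\R=\R_\X$ gives the universal cocompletion of $\X$ which preserves all existing restriction colimits, and $\X$ embeds fully in it.
\item Let $\Psi\subseteq\Phi$, let $\X$ be $\Psi$-cocomplete, and let $\R$ consist of its $\Psi$-weighted restriction colimits. We obtain a left biadjoint, with fully faithful unit, to the forgetful $2$-functor from $\Phi$-cocomplete to $\Psi$-cocomplete restriction categories.
\item Let $\C$ be an $\M$-category, with partial map category $\Par(\C)$, and let $\R$ be any class of ordinary small cocones in $\C$. By the $2$-equivalence between $\M$-categories and split restriction categories \cite[Theorem 3.4]{CL1}, $\P_\R(\Par(\C))$ corresponds to the universal cocomplete $\M$-category under $\C$ in which these cocones become colimits.
\end{enumerate}
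\end{Exs}

\section{Cocompletion of locally small restriction sketches}\label{sec5}
So far we have allowed hom-sets to be classes. We now ask when they are small. Unlike in the free case, it is not enough for $\X$ to be locally small.

\subsection{Two counterexamples}
In both examples, $\alpha$ and $\beta$ range over all small ordinals. We only use the universal property for functors into the cocomplete restriction category $\Set_p$ of small sets and partial functions. So the failure cannot be repaired by asking for locally small targets only.

\begin{Ex}
Let $\X$ have objects $C$, $A_\alpha$ and $Z_\alpha$. Its non-identity maps are total maps $f_\alpha\colon C\to Z_\alpha$ and $j_\alpha\colon A_\alpha\to Z_\alpha$, restriction idempotents $e_\alpha$ on $A_\alpha$, and the composites $j_\alpha e_\alpha$. Let $\R$ consist of the one-legged cocones $j_\alpha$, so that a model is a restriction functor inverting each $j_\alpha$. For any $\Phi$, consider the restriction idempotents
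\[ d_\alpha=\ov{\eta(e_\alpha)\,\eta(j_\alpha)^{-1}\,\eta(f_\alpha)}\colon\eta C\to\eta C. \]
There is a model $F_\beta$ in $\Set_p$ which sends every object to a singleton, $e_\beta$ and $j_\beta e_\beta$ to the empty map, and all other maps to the identity. Its extension sends $d_\alpha$ to the empty map just when $\alpha=\beta$. So the $d_\alpha$ are distinct, and $\Phi_\R(\X)$ is not locally small, even for $\Phi=\emptyset$.

On the other hand, the ordinary localisation of $\X$ at the $j_\alpha$ is equivalent to the category with objects $C$ and $Z_\alpha$, one non-identity endomorphism of each $Z_\alpha$, and two maps $C\to Z_\alpha$. This is locally small, and hence so is its free cocompletion, which is the ordinary cocompletion of $\X$ relative to $\R$.
\end{Ex}

Normal sketches can fail as well. For ordinary categories this phenomenon is known from Velebil and Ad\'amek \cite{VA}; the following instance has only one vertex.

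\begin{Ex}
Let $\X$ be the poset with a top element $Z$ and pairwise incomparable elements $A_\alpha,B_\alpha$ below it, with all maps total. Let $\R$ consist of the coproducts $A_\alpha\to Z\leftarrow B_\alpha$. In $\P_\R(\X)$, let $s_\alpha\colon\eta Z\to\eta Z+\eta Z$ agree with the first coprojection on $\eta A_\alpha$ and with the second on $\eta B_\alpha$. There is a model in $\Set_p$ which sends $Z$, $B_\beta$ and all $A_\alpha$ with $\alpha\ne\beta$ to a singleton, and the other objects to $\emptyset$. Its extension sends $s_\alpha$ to the second coprojection just when $\alpha=\beta$. So the $s_\alpha$ are distinct.
\end{Ex}

\subsection{Locally small sketches}
In each example, a single object is affected by too many cocones. We exclude this by a solution set condition, similar in spirit to the one in Chorny's generalised small object argument \cite{Ch}. We say that a cocone \emph{lies in} a subcategory if its diagram and vertex do.

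\begin{Defn}
A full subcategory $\Sb\subseteq\X$ is \emph{$\R$-closed} if the following holds. For each $c\in\R$ with vertex $Z$ and each $f\colon A\to Z$ with $A\in\Sb$, there are a cocone $c'\in\R$ lying in $\Sb$, with vertex $Z'$, and a factorisation
\[ A\xrightarrow{\ f'\ }Z'\xrightarrow{\ t\ }Z \]
of $f$, such that for each leg $\ell'$ of $c'$, the map $t\ell'$ factors through some leg of $c$. The sketch $(\X,\R)$ is \emph{locally small} if $\X$ is locally small and every object lies in a small $\R$-closed subcategory.
\end{Defn}

If $\X$ is small, then $(\X,\R)$ is locally small for every class $\R$: take $\Sb=\X$, $c'=c$ and $t=1$. The same is true if $\X$ is locally small and $\R$ is small, on taking $\Sb$ to contain all the objects occurring in $\R$.

\begin{Thm}[Cocompletion of locally small sketches]\label{size}
If $(\X,\R)$ is locally small, then $\Phi_\R(\X)$ is locally small for every class of weights $\Phi$.
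\end{Thm}
\begin{proof}
We work in $\X'$ and omit $N$ from the notation. Fix a small $\R$-closed $\Sb$. Let $\Sb'$ be the least class of maps of $\X'$ between objects of $\Sb$ which contains the maps of $\Sb$ and is closed under composition, restriction, and gluing along the cocones of $\R$ lying in $\Sb$. It is small by Lemma \ref{count}, as in the proof of Proposition \ref{normal}.

Let $Q$ be an $\R$-continuous presheaf on $\X'$. Call a family $T=(T_A\subseteq QA)_{A\in\Sb}$ \emph{stable} if it is closed under the action of $\Sb'$, and contains $x\in QZ$ whenever it contains $x\cdot\ell$ for all legs $\ell$ of some cocone of $\R$ lying in $\Sb$ with vertex $Z$. The preimage of a stable family under a natural transformation is stable. By Lemma \ref{count}, the stable family generated by a small family is small. In particular, for each object $B$, the maps of $\X$ generate a small stable family $H^B$ in $\X'(-,B)$.

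For stable $T$, call $x\in QB$ \emph{$T$-good} if $x\cdot f\in T$ for all $f\in\X(A,B)$ with $A\in\Sb$. Taking the preimage of $T$ under $\wh x\colon\yon B\to Q$ shows that this is equivalent to $x\cdot H^B\subseteq T$. We claim:
\begin{equation}\label{good}
\text{if $x\cdot\ell$ is $T$-good for all legs $\ell$ of some $c\in\R$, then $x$ is $T$-good.}
\end{equation}
Indeed, given $f$, choose $c'$ and $f=tf'$ by $\R$-closedness. For each leg $\ell'$ of $c'$ we have $t\ell'=\ell k$, with $\ell$ a leg of $c$ and $k$ a map of $\X$ with domain in $\Sb$. So $(x\cdot t)\cdot\ell'=(x\cdot\ell)\cdot k\in T$. By stability $x\cdot t\in T$, and then $x\cdot f\in T$ because $f'$ is a map of $\Sb$.

We first show that $H^C_A=\X'(A,C)$ for all $A\in\Sb$ and all $C$. The maps $g$ into $C$ with $\bar g\in\Sb'$ form a stable family, because $\ov{gs}=\ov{\bar gs}$ and $\bar g\ell=\ell\,\ov{g\ell}$. This family contains the maps of $\X$, so every $g\in H^C$ has $\bar g\in\Sb'$. Now call $h\colon B\to C$ \emph{good} if it is $H^C$-good, that is, if $h\circ H^B\subseteq H^C$. The good maps include those of $\X$, and are closed under composition, and under gluing by \eqref{good}. They are also closed under restriction: if $h$ is good and $g\in H^B$, then $\ov{hg}\in\Sb'$, and so $\bar hg=g\,\ov{hg}\in H^B$. By Proposition \ref{normal}(1), every map is good. So for $h\colon A\to C$ with $A\in\Sb$, we have $h=h\circ1_A\in H^C$. In particular $\X'(A,C)$ is small.

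Next let $P$ be a small-valued presheaf on $\X'$, and let $T$ be the small stable family in $LP$ generated by the image of $\lambda\colon P\to LP$. By the previous paragraph, $x$ is $T$-good if and only if $x\cdot h\in T$ for every map $h$ of $\X'$ with domain in $\Sb$. So the $T$-good elements form a subpresheaf of $LP$ containing the image of $\lambda$, and it is $\R$-continuous by \eqref{good}. By the universal property of $LP$, its inclusion has a section, so it is all of $LP$. Hence $(LP)(A)=T_A$ is small for $A\in\Sb$.

Since every object lies in some such $\Sb$, the representables on $\X'$ are small-valued, and $L$ preserves small-valued presheaves. Restriction colimits are reflections of pointwise colimits, so every object $Q$ of $\Phi_\R(\X)$ is small-valued. Finally, the objects $P$ which admit only a small set of maps to $Q$ include the representables and are closed under small weighted colimits. They therefore include all of $\Phi_\R(\X)$.
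\end{proof}

We do not claim that the condition in Theorem \ref{size} is necessary. For small $\X$, the theorem gives an explicit description. Write $\PSh_r(\X,\R)$ for the restriction category of small-valued $\R$-continuous restriction presheaves.

\begin{Cor}\label{small}
Let $\X$ be small and $\R$ any class of cocones. If $\O$ is $\R$-continuous, then $\P_\R(\X)\simeq\PSh_r(\X,\R)$. In general, $\P_\R(\X)\simeq\PSh_r(\X',N\R)$.
\end{Cor}
\begin{proof}
Compute $\P_\R(\X)$ by Theorem \ref{cts}. It is locally small, so each of its objects $P$ has small values $PA\cong\P_\R(\X)(L\yon A,P)$. Conversely, a small-valued $P$ is a weight, and is the restriction colimit $P*L\yon$. For the general case, apply this to the small restriction category $\X'$.
\end{proof}

\subsection{Join restriction categories}
We now recover Lin's theorem \cite{Lin1} and extend it to the locally small case. Write $f\le g$ if $f=g\bar f$, and call $f$ and $g$ \emph{compatible} if $f\bar g=g\bar f$. In a \emph{join restriction category}, each pairwise compatible set of parallel maps has a least upper bound, and these joins are preserved by restriction and by precomposition. They are then also preserved by postcomposition; see \cite[Section 2]{Lin1}.

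Let $\X$ be a locally small split join restriction category. A \emph{cover} of $A$ is a down-closed $U\subseteq\O(A)$ with $\bigvee U=1$. It is a weight on the one-object restriction category $\O(A)$, with $u\cdot e=ue$ and $\bar u=u$, and the maps $u\colon A\to A$ are the legs of a cocone. Let $\J$ be the class of these cocones.

\begin{Lemma}\label{joinmodel}
A restriction functor $F$ from $\X$ to a join restriction category is a model of $\J$ if and only if it preserves joins. In particular, $(\X,\J)$ is normal.
\end{Lemma}
\begin{proof}
Suppose $F$ preserves joins, and let $(f_u)_{u\in U}$ satisfy $f_u\,Fe=f_{ue}$. Then
\[ f_u\,\ov{f_v}=f_u\,Fv\,\ov{f_v}=f_v\,Fu\,\ov{f_v}=f_{uv}, \]
so the family is compatible. Its join $f$ satisfies $f\,Fv=\bigvee_uf_{uv}=f_v$. It is the only such map, since any $g$ equals $\bigvee_ug\,Fu$.

Conversely, let $F$ be a model, let $f=\bigvee_if_i$, and split $\bar f=mr$. The idempotents $\ov{f_im}$ generate a cover $U$. Suppose $Ff_i\le g$ for all $i$. If $u\le\ov{f_im}$, then $mu=\ov{f_i}mu$, and so $g\,F(mu)=F(f_imu)=F(fmu)$. The maps $Fu$ are jointly epimorphic, so $g\,Fm=F(fm)$. Composing with $Fr$ gives $Ff\le g$.
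\end{proof}

\begin{Cor}[Cocompletion of locally small join restriction categories]
$\P_\J(\X)$ is a locally small, cocomplete join restriction category, and $\eta$ is fully faithful and preserves joins. For each cocomplete join restriction category $\E$, composition with $\eta$ is an equivalence from cocontinuous restriction functors $\P_\J(\X)\to\E$ to join-preserving restriction functors $\X\to\E$.
\end{Cor}
\begin{proof}
By Theorems \ref{main} and \ref{size} and Lemma \ref{joinmodel}, it is enough to show that $(\X,\J)$ is locally small and that $\Cts_r(\X,\J)$ has joins.

Given $A$, let $\Sb$ consist of $A$ and one splitting of each $e\in\O(A)$. Every restriction idempotent on an object of $\Sb$ then splits in $\Sb$. Let $U$ cover $Z$, and let $f\colon B\to Z$ with $B\in\Sb$. Split $\bar f=mr$ through $Z'\in\Sb$ and put $t=fm$, so that $t$ is total and $f=tr$. The idempotents $\ov{ut}$, for $u\in U$, generate a cover of $Z'$, and if $v\le\ov{ut}$ then $tv=u(tv)$. So $\Sb$ is $\J$-closed.

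For joins we follow the idea of \cite{Lin1}. Let $Q\in\Cts_r(\X,\J)$, and let $x_i\in QA$ satisfy $x_i\cdot\ov{x_j}=x_j\cdot\ov{x_i}$. We claim there is a unique $x$ with $\bar x=\bigvee_i\ov{x_i}$ and $x\cdot\ov{x_i}=x_i$ for all $i$. Split $\bigvee_i\ov{x_i}=mr$. The idempotents $\ov{x_i\cdot m}$ generate a cover $U$, and sending $u\le\ov{x_i\cdot m}$ to $x_i\cdot(mu)$ is well defined and natural. So there is a unique $y$ with $y\cdot u=x_i\cdot(mu)$ for all such $i$ and $u$. We have $\bar yu=u$ for all $u\in U$, so $\bar y=1$. Then $x=y\cdot r$ has $\bar x=mr$, and $x\cdot\ov{x_i}=x_i$ because $r\,\ov{x_i}=\ov{x_i\cdot m}\,r$. Any other solution $x'$ has $x'\cdot m=y$, and so equals $x$.

Write $x=\bigvee_ix_i$. By uniqueness, $(\bigvee_ix_i)\cdot f=\bigvee_i(x_i\cdot f)$. So for compatible $\alpha_i\colon P\to Q$, the formula $\alpha(z)=\bigvee_i\alpha_i(z)$ defines a natural upper bound. If $\beta$ is another upper bound, then $\beta(z)\cdot\ov{\alpha(z)}=\alpha(z)$ by uniqueness, so $\alpha\le\beta$. These joins are pointwise, and so preserved by precomposition. They are preserved by restriction because $z\cdot\bigvee_i\ov{\alpha_i(z)}=\bigvee_i\big(z\cdot\ov{\alpha_i(z)}\big)$, again by uniqueness.
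\end{proof}

\begin{Rk}
If $\X$ is not split, one first splits its restriction idempotents. This gives a locally small join restriction category with the same join-preserving functors into split targets, up to equivalence.
\end{Rk}

\subsection{Locally presentable restriction categories}
We end with the restriction analogue of the representation theorem of Gabriel and Ulmer. We use the following facts from \cite[Chapter 1]{AR}.
\begin{enumerate}[(a)]
\item The small-valued presheaves on a small category which are continuous for a small set of cocones form a locally presentable category. Local presentability passes to slices, and to reflective subcategories closed under colimits.
\item A locally $\nu$-presentable category $\C$ is well-powered, and each of its objects is presentable. For regular $\kappa\ge\nu$, it is locally $\kappa$-presentable, and its $\kappa$-presentable objects are the closure of the $\nu$-presentable ones under $\kappa$-small colimits.
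\item For such $\C$ and $\kappa$, a functor from $\C$ to a cocomplete category is cocontinuous if it preserves $\kappa$-filtered colimits and $\kappa$-small colimits of $\kappa$-presentable objects.
\end{enumerate}

\begin{Thm}[Recognition of cocompletions]
For a restriction category $\E$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\E\simeq\P_\R(\X)$ for some small $\X$ and small set of cocones $\R$;
\item $\E$ is cocomplete and $\Total(\E)$ is locally presentable.
\end{enumerate}
\end{Thm}
\begin{proof}
$(1)\Rightarrow(2)$. By Corollary \ref{small}, we may assume that $(\X,\R)$ is normal and $\E=\PSh_r(\X,\R)$. Let $\mathcal K$ be the category of small-valued $\R$-continuous presheaves, which contains $\O$. By Lemma \ref{eps}, $\eps$ is an idempotent natural endomorphism of the identity functor of $\mathcal K/\O$, and $\Total(\E)$ is the full subcategory of objects at which $\eps$ is the identity. Splitting $\eps$ gives both a left and a right adjoint to its inclusion. So $\Total(\E)$ is locally presentable by (a).

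$(2)\Rightarrow(1)$. Let $\C=\Total(\E)$ be locally $\nu$-presentable. For $e\in\O(A)$, let $A_e$ be a splitting of $e$. Distinct $e$ give distinct subobjects of $A$, so $\O(A)$ is small, and
\[ \E(A,Y)\cong\sum_{e\in\O(A)}\C(A_e,Y) \]
naturally in $Y\in\C$. Choose a regular $\kappa\ge\nu$ such that every $A_e$ is $\kappa$-presentable when $A$ is $\nu$-presentable. For such $A$, the functor $\E(A,-)\colon\C\to\Set$ preserves $\kappa$-filtered colimits. The objects $A$ with this property are closed under $\kappa$-small colimits in $\C$, because these are also colimits in $\E$. By (b), they include all $\kappa$-presentable objects.

Let $I\colon\X\to\E$ be the full inclusion of a small set of representatives for the $\kappa$-presentable objects. Let $\R$ be a small set of representatives for the $\kappa$-small colimit cocones of $\C$ among these objects. Then $(\X,\R)$ is normal and $I$ is a model, so $I$ extends to a cocontinuous $G\colon\PSh_r(\X,\R)\to\E$. In the other direction, $KY=\E(I-,Y)$ is an $\R$-continuous restriction presheaf. This defines a restriction functor $K$, since $\ov{Kf}(x)=x\,\ov{fx}=\bar fx$, and $KI=\yon$.

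By the choice of $\kappa$, the functor $K$ sends $\kappa$-filtered colimits in $\C$ to pointwise colimits with total legs, and these are restriction colimits. It preserves $\kappa$-small colimits of $\kappa$-presentable objects because $\yon$ is a model. So $K$ is cocontinuous by (c). Since $KG\yon\cong\yon$, Corollary \ref{all} gives $KG\cong1$, and $K$ is essentially surjective. Finally, $\E(Y,Y')\to\Nat(KY,KY')$ is bijective for $Y\in\X$ by the Yoneda lemma. Both sides send colimits in $Y\in\C$ to limits, so it is bijective for all $Y$. Hence $K$ is an equivalence of restriction categories.
\end{proof}

For example, the partial maps in any Grothendieck topos form a cocomplete restriction category \cite[Section 3]{GL}, which is therefore the cocompletion of a small restriction sketch.

\end{document}
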